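\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\J}{\mathbf J}
\newcommand{\D}{\mathbf D}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The AGG model with an inviscid or massless phase]{On the Abels--Garcke--Gr\"un model with an inviscid or massless phase: Weak solutions and strict separation}
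\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Abels--Garcke--Gr\"un model with logarithmic potential at infinite viscosity ratio and infinite density ratio. In two and three dimensions, we construct global weak solutions for all finite-energy data if the viscosity vanishes in one or both pure phases, or if one fluid is massless. Both degeneracies together model a free surface. For this case and regular initial phase-fields, we obtain global weak solutions in two dimensions. In three dimensions, for constant mobility, we obtain solutions whose momentum balance holds off a vacuum set, which is empty outside a compact null set of times. The proofs rest on a regularity theorem for the convective Cahn--Hilliard equation that uses only a bound on the kinetic energy of the solenoidal velocity. It follows from a relative energy inequality between the states of one solution at two different times.
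\end{abstract}

\maketitle

\section{Introduction}

In many two-phase flows the two fluids have very different material parameters. Water is about a thousand times denser than air, and molten glass or lava is more viscous than the surrounding gas by many orders of magnitude. Sharp interface models usually idealize this by giving one fluid zero viscosity, zero density, or both. The last choice leads to the classical free-surface problem.

Diffuse interface models replace the interface by a thin layer across which a phase-field varies continuously, so that they remain meaningful when droplets merge or break up. For fluids of different densities, a standard model is that of Abels, Garcke and Gr\"un \cite{AGG}. In a bounded domain $\Om\subset\R^d$, $d\in\{2,3\}$, and with $Q=\Om\times(0,\infty)$, it is the system
\begin{subequations}\label{AGG}
\begin{alignat}{2}
&\partial_t(\rho(\phi)\bv)+\Div\big(\bv\otimes(\rho(\phi)\bv+\J)\big)-\Div(2\nu(\phi)\D\bv)+\nabla p=\mu\nabla\phi&&\quad\text{in }Q,\\
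&\Div\bv=0&&\quad\text{in }Q,\\
&\partial_t\phi+\bv\cdot\nabla\phi=\Div(m(\phi)\nabla\mu),\qquad \mu=-\Delta\phi+F'(\phi)-\Theta_c\phi&&\quad\text{in }Q,\label{AGG:CH}\\
&\bv=\mathbf 0,\qquad\partial_{\mathbf n}\phi=\partial_{\mathbf n}\mu=0&&\quad\text{on }\partial\Om\times(0,\infty),\\
&(\bv,\phi)|_{t=0}=(\bv_0,\phi_0)&&\quad\text{in }\Om.
\end{alignat}
\end{subequations}
The unknowns are the velocity $\bv$, the pressure $p$, the phase-field $\phi\in[-1,1]$ and the chemical potential $\mu$. We write $\D\bv$ for the symmetric gradient, $\nu$ for the viscosity and $m$ for the mobility. The density and the diffusive mass flux are
\[
\rho(\phi)=\rho_-\frac{1-\phi}2+\rho_+\frac{1+\phi}2,\qquad \J=-\frac{\rho_+-\rho_-}2\,m(\phi)\nabla\mu,
\]
and $F$ is the convex part of the Flory--Huggins potential,
\begin{equation}\label{Log}
F(s)=\frac\Theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big).
\end{equation}
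The free energy and the total energy are
\[
E(\phi)=\intO\frac12|\nabla\phi|^2+F(\phi)-\frac{\Theta_c}2\phi^2,\qquad
E_{\rm tot}(\bv,\phi)=\intO\frac12\rho(\phi)|\bv|^2+E(\phi).
\]
Smooth solutions dissipate $E_{\rm tot}$ at the rate $\intO 2\nu(\phi)|\D\bv|^2+m(\phi)|\nabla\mu|^2$.

Global weak solutions of \eqref{AGG} were constructed by Abels, Depner and Garcke \cite{ADG} through an implicit time discretization and the subdifferential theory of \cite{AW}. Matched densities had been treated in \cite{Abels}, degenerate mobilities are treated in \cite{ADG2}, and strong solutions in \cite{Gio}. For constant mobility, Abels, Garcke and Giorgini \cite{AGGi} showed that the phase-field of every weak solution is regular for positive times. They also showed that for large times it is \emph{strictly separated}, that is, it stays a positive distance from $\pm1$. For variable mobility we refer to \cite{BB,CGGG,GP} on the Cahn--Hilliard equation and to \cite{GLW} on \eqref{AGG}. Viscosity acting in only one direction was studied in \cite{CG} for a planar model with regular potential.

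The results on \eqref{AGG} just cited require positive lower bounds for $\rho$ and $\nu$. In particular, the regularity theory of \cite{AGGi} rests on $\bv\in L^2(0,\infty;\mathbf H^1_0(\Om))$. For the inhomogeneous Navier--Stokes equations, the theory of Lions \cite{Lions} admits vacuum but also needs a viscosity bounded from below. We know of no existence result for \eqref{AGG} with the common choice $\nu(\phi)=\nu_-\frac{1-\phi}2+\nu_+\frac{1+\phi}2$ when $\nu_-=0$.

\medskip
\noindent\textbf{Goals and novelties of this paper.}
We allow $\nu$ to vanish at $\pm1$ at an arbitrary rate, and we allow $\rho_-=0$. The energy then gives no control of $\nabla\bv$ near the pure phases. The usual bound $|\phi|<1$ a.e.\ does not help, because the kinetic energy of approximate solutions could concentrate on small sets where $\nu(\phi)$ is tiny. We exclude this by proving strict separation at almost every time, which has to be done without using the viscosity.

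Theorem~\ref{Thm:Reg} achieves this for \eqref{AGG:CH} with any solenoidal velocity for which
\[
\operatorname*{ess\,sup}_{t>0}\intO(1+\phi)|\bv|^2<\infty .
\]
No derivative of $\bv$ in space or time is needed. The theorem applies to every weak solution, also for variable mobility in three dimensions. From it we deduce the existence of weak solutions (Theorem~\ref{Thm:Ex}) and justify the limits of infinite viscosity and density ratio (Theorem~\ref{Thm:Lim}). The result is incomplete when density and viscosity both degenerate in three dimensions; see Remark~\ref{Rem:Open}.

The main idea is to compare $\phi(t+s)$ with $\phi(t)$ through the remainder in the subgradient inequality for the free energy, and to average over $s>0$. Close to the pure phases, the convective term is small in $H^1(\Om)'$. Away from them, the remainder controls the increment of $\mu$. Balancing the two effects gains a power of the time scale, and this power is large enough to bound $\mu$ in $L^2_tL^\infty_x$. One-sided time differences have been used before to obtain fractional regularity in variational inequalities, see Savar\'e \cite{Sav} and Frehse and Specovius-Neugebauer \cite{FS}.

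\medskip
\noindent\textbf{Structure of this paper.}
Section~\ref{Sec:Pre} collects notation and known tools, and Section~\ref{Sec:Main} states the results. The relative energy inequality is derived in Section~\ref{Sec:Rel}. It yields regularity and separation in Section~\ref{Sec:Reg}, and weak solutions are constructed in Section~\ref{Sec:Ex}. Two auxiliary lemmas are proved in the appendix.

\section{Functional framework and preliminaries}\label{Sec:Pre}

\subsection{Notation}
Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain and $Q_T=\Om\times(0,T)$. We write $\norm\cdot_p$ for the norm of $L^p(\Om)$ and $\overline f$ for the mean of $f$. The closures of the solenoidal fields of $C_c^\infty(\Om)^d$ in $L^2$ and $H^1$ are $\mathbf L^2_\sigma$ and $\mathbf H^1_{0,\sigma}$, and $\mathbb P$ is the orthogonal projection onto $\mathbf L^2_\sigma$. On the mean-free elements of $H^1(\Om)'$ we use the Hilbert norm $\norm f_*=\norm{\nabla(-\Delta_N)^{-1}f}_2$, where $\Delta_N$ is the Neumann Laplacian. For $\tau>0$ and functions of time we set
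\[
[g]_\tau=\frac1\tau\int_0^\infty g(s)e^{-s/\tau}\,ds,\qquad A_\tau f(t)=[f(t+\cdot)]_\tau .
\]
If $\sup_t\int_t^{t+1}|f|<\infty$, then $A_\tau f$ is locally absolutely continuous and
\begin{equation}\label{Atau}
A_\tau f-f=\tau\,(A_\tau f)'\qquad\text{a.e.}
\end{equation}

\subsection{Interpolation and elliptic estimates}
For mean-free $y\in W^{2,6}(\Om)$, the Sobolev and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\norm y_\infty\le C\norm{\nabla y}_2^{3/4}\norm y_{W^{2,6}}^{1/4}.
\end{equation}
If $d=2$, we also have the Brezis--Gallou\"et inequality \cite{BG} and Trudinger's inequality in the forms
\begin{equation}\label{BG}
\norm y_\infty\le C\big(\sqrt{\ln(1/\tau)}\,\norm{\nabla y}_2+\tau\norm y_{H^2}\big),\qquad
\norm f_p\le C\sqrt p\,\norm f_{H^1},
\end{equation}
for $0<\tau\le\frac12$, $2\le p<\infty$ and $f\in H^1(\Om)$.

Next, let $b$ be measurable and bounded between two positive constants. Suppose that $z\in H^1(\Om)$ satisfies $\intO b\nabla z\cdot\nabla\zeta=\intO(g_1+g_2)\zeta$ for all $\zeta\in H^1(\Om)$. Then
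\begin{equation}\label{Moser}
\norm z_\infty\le C\big(r^{-1/2}\norm z_6+r^{3/2}\norm{g_1}_6+r^{1/4}\norm{g_2}_{12/7}\big)\qquad\text{for }0<r\le1,
\end{equation}
where $C$ depends only on $\Om$ and the bounds for $b$. This is the local boundedness estimate \cite[Theorem~8.17]{GT} on balls of radius comparable to $r$, after flattening and even reflection at the boundary. It applies because $12/7>d/2$. The powers of $r$ are those for $d=3$, and they are better for $d=2$.

\subsection{The chemical potential}
Fix $a\in(-1,1)$. We put $\mu_\phi=-\Delta\phi+F'(\phi)-\Theta_c\phi$ and
\[
\Dom=\big\{\phi\in H^2(\Om):\ \overline\phi=a,\ \partial_{\mathbf n}\phi=0,\ |\phi|<1\text{ a.e.},\ F'(\phi)\in L^2(\Om),\ \mu_\phi\in H^1(\Om)\big\}.
\]
For $\phi\in\Dom$, the function $\mu_\phi+\Theta_c\phi$ is the $L^2$-subgradient of the convex functional $\intO\frac12|\nabla\phi|^2+F(\phi)$. The following facts are well known \cite{AW,Abels,MZ}.

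\begin{lemma}\label{Lem:Ell}
For $\phi\in\Dom$ and $2\le p\le\infty$ we have
\begin{gather}
\norm{F'(\phi)}_p\le\norm{\mu_\phi+\Theta_c\phi}_p,\label{Ell:p}\\
\norm{\mu_\phi}_{H^1}+\norm\phi_{W^{2,6}}+\norm{F'(\phi)}_6\le C(1+\norm{\nabla\mu_\phi}_2).\label{Ell:W}
\end{gather}
In particular, $\mu_\phi\in L^\infty(\Om)$ implies $\norm\phi_\infty<1$. If $\phi_n\in\Dom$ and $\norm{\nabla\mu_{\phi_n}}_2$ is bounded, then a subsequence converges in $C^1(\overline\Om)$ to some $\phi\in\Dom$, with $\mu_{\phi_n}\rightharpoonup\mu_\phi$ in $H^1(\Om)$.
\end{lemma}

\begin{proof}
For \eqref{Ell:p}, test the definition of $\mu_\phi$ with $|F'(T_n\phi)|^{p-2}F'(T_n\phi)$, where $T_n$ truncates at $\pm(1-1/n)$. Let $n\to\infty$, and then $p\to\infty$ for the endpoint. Testing with $\phi-a$ and using $F'(s)(s-a)\ge c|F'(s)|-C$ gives $|\overline{\mu_\phi}|\le C(1+\norm{\nabla\mu_\phi}_2)$. Now \eqref{Ell:W} follows from \eqref{Ell:p} with $p=6$ and elliptic regularity. The last claim follows from \eqref{Ell:W} by compactness. Here Fatou's lemma gives $|\phi|<1$ a.e., so that $F'(\phi_n)\to F'(\phi)$ a.e.\ and weakly in $L^6(\Om)$.
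\end{proof}

\section{Main results}\label{Sec:Main}

\subsection{Main assumptions}
\begin{itemize}
\item[\textbf{(A1)}] $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with smooth boundary.
\item[\textbf{(A2)}] The densities satisfy $0\le\rho_-\le\rho_+$ and $\rho_+>0$.
\item[\textbf{(A3)}] The viscosity $\nu\in C([-1,1])$ is positive on the open interval $(-1,1)$. The mobility satisfies $m\in C^1([-1,1])$ and $m\ge m_*>0$.
\item[\textbf{(A4)}] $F$ is given by \eqref{Log}, and $\Theta,\Theta_c>0$.
\item[\textbf{(A5)}] $\bv_0\in\mathbf L^2_\sigma$, $\phi_0\in H^1(\Om)$, $|\phi_0|\le1$ and $\overline{\phi_0}=a\in(-1,1)$.
\end{itemize}

\subsection{Existence of weak solutions}
We first define solutions of the Cahn--Hilliard part alone.

\begin{definition}\label{Def:CH}
Let $\Lambda>0$. A triple of measurable functions $(\bv,\phi,\mu)$ is a \emph{$\Lambda$-solution} of \eqref{AGG:CH} if
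\[
\phi\in L^\infty(0,\infty;H^1(\Om))\cap H^1_{\rm loc}([0,\infty);H^1(\Om)'),\qquad \mu\in L^2_{\rm loc}([0,\infty);H^1(\Om)),
\]
and if for a.e.\ $t>0$ we have $\bv(t)\in\mathbf L^2_\sigma$, $\phi(t)\in\Dom$, $\mu(t)=\mu_{\phi(t)}$,
\begin{gather}
\langle\partial_t\phi,\zeta\rangle=\intO\big((1+\phi)\bv-m(\phi)\nabla\mu\big)\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Om),\label{WF:CH}\\
\intO(1+\phi(t))|\bv(t)|^2\le\Lambda,\qquad\int_t^{t+1}\!\!\intO m(\phi)|\nabla\mu|^2\le\Lambda.\label{Lambda}
\end{gather}
\end{definition}

We always take the representative of $\phi$ in $C([0,\infty);L^2(\Om))$. We also use the chain rule for convex functionals \cite[Lemme~3.3]{Bre}: if $u\in H^1(0,T;H)$, $g\in L^2(0,T;H)$ and $g\in\partial\Phi(u)$ a.e., with $\Phi$ proper, convex and lower semicontinuous on a Hilbert space $H$, then $\Phi(u)$ is absolutely continuous on $[0,T]$ with derivative $(g,u')_H$. Applied to the convex part of $E$ with the norm $\norm\cdot_*$, it shows that $E(\phi)$ is locally absolutely continuous on $[0,\infty)$ and
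\begin{equation}\label{Chain}
\frac d{dt}E(\phi)=\langle\partial_t\phi,\mu\rangle=\intO(1+\phi)\bv\cdot\nabla\mu-\intO m(\phi)|\nabla\mu|^2 .
\end{equation}

\begin{definition}\label{Def:Weak}
A \emph{weak solution} of \eqref{AGG} is a triple $(\bv,\phi,\mu)$ with the following properties.
\begin{itemize}
\item[(i)] It is a $\Lambda$-solution of \eqref{AGG:CH} for some $\Lambda$, and $\phi(0)=\phi_0$.
\item[(ii)] $\bv(t)\in\mathbf H^1_{0,\sigma}$ for a.e.\ $t$. For a.e.\ $s\ge0$, including $s=0$, and a.e.\ $t>s$,
\begin{equation}\label{EI}
E_{\rm tot}(\bv(t),\phi(t))+\int_s^t\!\!\intO2\nu(\phi)|\D\bv|^2+m(\phi)|\nabla\mu|^2\le E_{\rm tot}(\bv(s),\phi(s)),
\end{equation}
where $\bv(0)$ stands for $\bv_0$.
\item[(iii)] $\bv\in L^2(Q_T)^d$ for all $T$, and every solenoidal $\bw\in C_c^\infty(\Om\times[0,\infty))^d$ satisfies
\begin{equation}\label{WF:NS}
\begin{split}
&\int_Q-\rho(\phi)\bv\cdot\partial_t\bw-\big(\bv\otimes(\rho(\phi)\bv+\J)\big):\nabla\bw+2\nu(\phi)\D\bv:\D\bw\\
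&\qquad=\int_Q\mu\nabla\phi\cdot\bw+\intO\rho(\phi_0)\bv_0\cdot\bw(0).
\end{split}
\end{equation}
\end{itemize}
We speak of a \emph{weak solution off the vacuum set} if (i) and (ii) hold, $\phi$ is continuous on $\overline Q$, and \eqref{WF:NS} holds for all such $\bw$ for which $\operatorname{supp}\nabla\bw$ does not meet $Z=\{(x,t)\in\overline Q:\rho(\phi(x,t))=0\}$.
\end{definition}

For $\rho_->0$ and $\min\nu>0$, a weak solution exists under (A1)--(A5) by \cite[Theorem~3.4]{ADG}; see also \cite[Theorem~1.1 and Remark~1.2]{AGGi}. Our main theorem treats the degenerate cases.

\begin{theorem}\label{Thm:Ex}
Assume {\rm(A1)--(A5)}.
\begin{itemize}
\item[(a)] If $\rho_->0$ or $\min\nu>0$, then \eqref{AGG} has a global weak solution.
\item[(b)] If $d=2$ and $\phi_0\in\Dom$, then \eqref{AGG} has a global weak solution with no further condition on $\rho_-$ or $\nu$. It satisfies $\sup_Q|\phi|<1$.
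\item[(c)] If $d=3$, $m$ is constant and $\phi_0\in\Dom$, then \eqref{AGG} has a global weak solution off the vacuum set, with no further condition on $\rho_-$ or $\nu$. The projection of $Z$ to the time axis is a compact null set.
\end{itemize}
\end{theorem}

These solutions are the limits of flows with large but finite ratios.

\begin{theorem}\label{Thm:Lim}
Assume that one of the cases of Theorem~\ref{Thm:Ex} applies. Let $\rho_-^n\in(0,\rho_+]$ converge to $\rho_-$, and let positive functions $\nu_n\in C([-1,1])$ converge uniformly to $\nu$. Denote by $\rho_n$ the corresponding density functions, and let $(\bv_n,\phi_n,\mu_n)$ be any weak solutions for $\rho_n,\nu_n$ with data $(\bv_0,\phi_0)$. Then, along a subsequence and for all $T>0$,
\[
\phi_n\to\phi\ \text{ in }C([0,T];L^2(\Om)),\qquad
\nabla\mu_n\to\nabla\mu,\quad\sqrt{\rho_n(\phi_n)}\,\bv_n\to\sqrt{\rho(\phi)}\,\bv\ \text{ in }L^2(Q_T)^d,
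\]
where $(\bv,\phi,\mu)$ is a solution as described in that case.
\end{theorem}

\begin{remark}\label{Rem:Open}
In case (c), the test functions are restricted because we do not know that $\bv\otimes\J$ is integrable near $Z$. The restriction would disappear if $\phi$ were strictly separated at all times. In three dimensions this is an open problem even for $\bv=\mathbf 0$. If $\rho_-=0=\min\nu$, we do not treat data $\phi_0\notin\Dom$, nor variable mobility in three dimensions.
\end{remark}

\subsection{Regularity of the phase-field}
For a $\Lambda$-solution and \emph{every} $t\ge0$ we define
\[
Y(t)=1+\intO m(\phi(t))|\nabla\mu_{\phi(t)}|^2\quad\text{if }\phi(t)\in\Dom,\qquad Y(t)=\infty\quad\text{otherwise},
\]
and we put $\mu(t)=\mu_{\phi(t)}$ whenever $Y(t)<\infty$. By Lemma~\ref{Lem:Ell}, $Y$ is lower semicontinuous. In the next theorem and in Sections~\ref{Sec:Rel} and~\ref{Sec:Reg}, constants depend only on $\Om,\Theta,\Theta_c,m,a,\Lambda$ and on the indicated quantities.

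\begin{theorem}\label{Thm:Reg}
Let $\Om$, $m$ and $F$ be as in {\rm(A1), (A3), (A4)}, and let $(\bv,\phi,\mu)$ be a $\Lambda$-solution.
\begin{itemize}
\item[(i)] For $K\ge1$ there are $\vartheta(K)\in(0,1]$ and $C_K$ such that $Y(t_0)\le K$ implies
\[
\sup_{[t_0,t_0+\vartheta(K)]}Y\le2K,\qquad\int_{t_0}^{t_0+\vartheta(K)}\norm{\mu}_\infty^2\,dt\le C_K.
\]
\item[(ii)] There is an open set $\mathcal T\subset(0,\infty)$ of full measure such that $\phi\in C(\overline\Om\times\mathcal T)$ and $\norm{\phi(t)}_\infty<1$ for all $t\in\mathcal T$. If $\nabla\mu\in L^2(Q)^d$, then $\limsup_{t\to\infty}\norm{\phi(t)}_\infty<1$.
\item[(iii)] Suppose that $d=2$ or that $m$ is constant. Then, for every $t_*>0$,
\[
\sup_{t\ge t_*}\Big(\norm{\mu(t)}_{H^1}+\norm{\phi(t)}_{W^{2,6}}+\int_t^{t+1}\norm\mu_\infty^2\Big)\le C(t_*).
\]
If $d=2$, also $\sup_{t\ge t_*}\norm{\phi(t)}_\infty\le1-\delta(t_*)$ with $\delta(t_*)>0$. If $\phi(0)\in\Dom$, one may take $t_*=0$, with constants depending on $Y(0)$.
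\end{itemize}
\end{theorem}

\begin{remark}
The theorem applies to all weak solutions of \eqref{AGG}, with constants independent of $\nu$ and $\rho_-$. For constant $m$ and $\bv\in L^2(0,\infty;\mathbf H^1_{0,\sigma})$, stronger estimates, which depend on this norm of $\bv$, are proved in \cite{AGGi}. For $d=2$ and $\bv=\mathbf 0$, part (iii) goes back to \cite{MZ} for constant mobility and to \cite{CGGG} for variable mobility.
\end{remark}

\section{A relative energy inequality}\label{Sec:Rel}

Let $\phi\in\Dom$, and let $\psi\in H^1(\Om)$ satisfy $|\psi|\le1$ and $\overline\psi=a$. With $y=\psi-\phi$ we define
\[
\Rel(\psi|\phi)=E(\psi)-E(\phi)-\intO\mu_\phi\,y+\frac{\Theta_c^2}4\norm y_*^2,\qquad
\mathcal B=F(\psi)-F(\phi)-F'(\phi)y\ge0 .
\]
The first three terms of $\Rel$ add up to $\frac12\norm{\nabla y}_2^2+\intO\mathcal B-\frac{\Theta_c}2\norm y_2^2$. Since $\norm y_2^2\le\norm y_*\norm{\nabla y}_2$, we get
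\begin{equation}\label{Coerc}
\Rel(\psi|\phi)\ge\frac14\norm{\nabla y}_2^2+\intO\mathcal B.
\end{equation}

\subsection{The convective term}

\begin{lemma}\label{Lem:Conv}
For every $\eps>0$ there is $C_\eps$ with the following property. Let $\phi,\psi\in\Dom$, $\xi=\mu_\psi-\mu_\phi$ and $k\ge1+\norm\phi_{W^{2,6}}+\norm\psi_{W^{2,6}}$. Let $\bv\in\mathbf L^2_\sigma$ satisfy $\intO(1+\psi)|\bv|^2\le\Lambda$. Then, for $0<\tau\le1$,
\[
\Big|\intO\xi\,\bv\cdot\nabla\psi\Big|\le\eps\Big(\norm{\nabla\xi}_2^2+\frac{\Rel(\psi|\phi)}\tau\Big)+C_\eps k\,\tau^{3/8}.
\]
\end{lemma}

\begin{proof}
Multiplying $k$ by a constant only changes $C_\eps$, so we may assume that $k$ is large in terms of $\eps$. Set
\[
r=\tau^{1/4},\qquad\delta=kr^{3/2}=k\tau^{3/8},\qquad X^2=\norm{\nabla\xi}_2^2+\tau^{-1}\Rel(\psi|\phi).
\]
By \eqref{Coerc} and Poincar\'e's inequality,
\begin{equation}\label{yX}
\norm y_{H^1}+\Big(\intO\mathcal B\Big)^{1/2}\le Cr^2X.
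\end{equation}

\emph{Case 1: $\norm y_\infty\ge\delta/2$.} Then \eqref{GN} gives $\norm{\nabla y}_2\ge ckr^2$, so $X\ge ck$ by \eqref{yX}. For large $k$ it follows that
\[
\Big|\intO\xi\,\bv\cdot\nabla\psi\Big|=\Big|\intO(1+\psi)\bv\cdot\nabla\xi\Big|\le\sqrt{2\Lambda}\,X\le\frac CkX^2\le\eps X^2 .
\]

\emph{Case 2: $\norm y_\infty<\delta/2$.} For $s\in[-1,1]$ put
\[
\omega(s)=\min\Big\{1,\Big(\frac{1-|s|}\delta-1\Big)_+\Big\},\qquad\beta(s)=\int_{-1}^s(1-\omega),
\]
and let $\eta=\omega(\psi)$. As $\bv\in\mathbf L^2_\sigma$,
\begin{equation}\label{Split}
\intO\xi\,\bv\cdot\nabla\psi=-\intO\beta(\psi)\bv\cdot\nabla\xi+\intO\eta\xi\,\bv\cdot\nabla\psi .
\end{equation}
We have $0\le\beta(s)\le\min\{1+s,4\delta\}$, hence $\beta(s)^2\le4\delta(1+s)$. Thus the first term on the right has modulus at most $2\sqrt{\Lambda\delta}\,X$.

By Lemma~\ref{Lem:Grad}, $|\nabla\psi|\le Ck^{2/3}(1-|\psi|)^{1/3}$, and here $k^{2/3}=\delta^{2/3}/r$. We have $1-|\psi|>\delta$ on $\{\eta>0\}$, and $\nabla\eta=0$ a.e.\ where $1-|\psi|>2\delta$. Therefore
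\begin{equation}\label{Eta}
|\nabla\eta|\le\frac Cr\quad\text{in }\Om,\qquad\frac{|\nabla\psi|}{\sqrt{1+\psi}}\le\frac{C\sqrt\delta}r\quad\text{on }\{\eta>0\}.
\end{equation}
So the last term in \eqref{Split} has modulus at most $C\sqrt\delta\,r^{-1}\norm{\eta\xi}_2$.

It remains to estimate $\eta\xi$. At a point of $\{\eta>0\}$, every $s$ between $\phi$ and $\psi$ satisfies $\frac12\le\frac{1-|s|}{1-|\psi|}\le\frac32$, because $|y|<\delta/2$. Hence $F''(s)=\Theta/(1-s^2)$ is comparable to $(1-|\psi|)^{-1}$ for such $s$, and
\[
|F'(\psi)-F'(\phi)|^2\le\frac{Cy^2}{(1-|\psi|)^2}\le\frac C\delta\,\mathcal B\qquad\text{on }\{\eta>0\}.
\]
Since $\delta\ge r^2$, this and \eqref{yX} give $\norm{\eta(F'(\psi)-F'(\phi)-\Theta_cy)}_2\le CrX$. We now test
\[
\xi=-\Delta y+F'(\psi)-F'(\phi)-\Theta_cy
\]
with $\eta^2\xi$. By \eqref{yX} and \eqref{Eta},
\[
\norm{\eta\xi}_2^2\le\norm{\nabla y}_2\Big(\norm{\nabla\xi}_2+\frac Cr\norm{\eta\xi}_2\Big)+CrX\norm{\eta\xi}_2\le Cr^2X^2+CrX\norm{\eta\xi}_2 .
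\]
Thus $\norm{\eta\xi}_2\le CrX$, and \eqref{Split} is bounded in modulus by $C\sqrt\delta\,X\le\eps X^2+C_\eps\delta$.
\end{proof}

\subsection{Comparison of two times}
Let $\gamma(\tau)=\tau\ln(1/\tau)$ if $d=2$ or $m$ is constant, and let $\gamma(\tau)=\tau^{3/5}$ otherwise. Consider a $\Lambda$-solution and a time $t$ with $Y(t)<\infty$. For $s>0$ we write
\[
y(s)=\phi(t+s)-\phi(t),\qquad\xi(s)=\mu(t+s)-\mu(t),\qquad\Rel(s)=\Rel(\phi(t+s)|\phi(t)),
\]
where $\xi(s)$ is defined for a.e.\ $s$, and we set
\[
e_\tau(t)^2=\big[\norm{\nabla\xi}_2^2+\tau^{-1}\Rel\big]_\tau .
\]

\begin{proposition}\label{Prop:Rel}
There are $c_1,C_1>0$ and $\tau_0\in(0,e^{-2}]$ such that, for all $t$ with $Y(t)<\infty$ and all $\tau\in(0,\tau_0]$,
\begin{equation}\label{Star}
c_1e_\tau(t)^2+A_\tau Y(t)-Y(t)\le C_1\big(\tau^{3/8}Y(t)+\gamma(\tau)Y(t)^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau\le e^{-2}$. The function $\Rel$ is bounded, nonnegative and locally absolutely continuous, with $\Rel(0)=0$. By \eqref{Chain},
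\[
\Rel'(s)=\langle\partial_t\phi(t+s),\xi(s)\rangle+\frac{\Theta_c^2}2\big(y(s),\partial_t\phi(t+s)\big)_* .
\]
We insert \eqref{WF:CH} and use $2\nabla\mu(t+s)\cdot\nabla\xi=|\nabla\xi|^2+|\nabla\mu(t+s)|^2-|\nabla\mu(t)|^2$. For a.e.\ $s$ this gives
\begin{equation}\label{Id}
\Rel'+\frac12\intO m(\phi(t+s))|\nabla\xi|^2+\frac12\big(Y(t+s)-Y(t)\big)=I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=-\intO\xi\,(\bv\cdot\nabla\phi)(t+s),\qquad I_2=\frac{\Theta_c^2}2\big(y,\partial_t\phi(t+s)\big)_*,\\
I_3=\frac12\intO\big(m(\phi(t+s))-m(\phi(t))\big)|\nabla\mu(t)|^2.
\end{gather*}
By \eqref{Ell:W}, Lemma~\ref{Lem:Conv} applies to $I_1$ with $k=C(Y(t)+Y(t+s))^{1/2}$. From \eqref{WF:CH} and \eqref{Lambda} we get $\norm{\partial_t\phi}_*\le CY^{1/2}$, so that
\[
|I_2|\le Ck\Rel^{1/2}\le\eps\tau^{-1}\Rel+C_\eps\tau k^2 .
\]
The term $I_3$ vanishes for constant $m$, and in general $|I_3|\le C\norm y_\infty Y(t)$. By \eqref{GN} and Young's inequality,
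\[
|I_3|\le C\Rel^{3/8}k^{1/4}Y(t)\le\eps\tau^{-1}\Rel+C_\eps\tau^{3/5}k^{2/5}Y(t)^{8/5}\le\eps\tau^{-1}\Rel+C_\eps\tau^{3/5}\big(k^2+Y(t)^2\big).
\]
If $d=2$, we use \eqref{BG} instead and find
\[
|I_3|\le\eps\tau^{-1}\Rel+C_\eps\tau\ln(1/\tau)Y(t)^2+C\tau k^2 .
\]
For a small fixed $\eps$, identity \eqref{Id} therefore implies
\[
\Rel'-\frac{\Rel}{2\tau}+\frac{m_*}4\norm{\nabla\xi}_2^2+\frac12\big(Y(t+s)-Y(t)\big)\le C\tau^{3/8}\big(Y(t+s)+Y(t)\big)+C\gamma(\tau)Y(t)^2 .
\]
We apply $[\,\cdot\,]_\tau$. Integration by parts gives $[\Rel']_\tau=\tau^{-1}[\Rel]_\tau$, and $A_\tau Y(t)$ is finite by \eqref{Lambda}. Hence
\[
c_1e_\tau(t)^2+A_\tau Y(t)-Y(t)\le C\tau^{3/8}\big(A_\tau Y(t)+Y(t)\big)+C\gamma(\tau)Y(t)^2 .
\]
Choose $\tau_0$ with $C\tau_0^{3/8}\le\frac12$. Then $A_\tau Y(t)\le3Y(t)+2C\gamma(\tau)Y(t)^2$, and inserting this on the right proves \eqref{Star}.
\end{proof}

\section{Regularity and strict separation}\label{Sec:Reg}

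We shall use twice the following consequence of Lebesgue's density theorem.
\begin{equation}\label{Density}
\parbox{0.85\textwidth}{A measurable set $N\subset(0,\infty)$ is null if for a.e.\ $t_0$ there is $\vartheta>0$ with $|N\cap(t_0,t_0+\vartheta)|=0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm:Reg}]
\emph{Step 1: Local bound for $Y$.} Given $K\ge1$, let $\tau_1=c/(K\ln(2K))$ if $d=2$ or $m$ is constant, and let $\tau_1=cK^{-5/3}$ otherwise. For a small $c$ independent of $K$, we have $\tau_1\le\tau_0$ and
\[
C_1\big(2\tau_1^{3/8}+4K\gamma(\tau_1)\big)\le1 .
\]
The function $\tau^{-3/8}\gamma(\tau)$ is increasing on $(0,e^{-2}]$. Thus \eqref{Star} gives
\begin{equation}\label{StarK}
c_1e_\tau(t)^2+A_\tau Y(t)-Y(t)\le K(\tau/\tau_1)^{3/8}\qquad\text{if }Y(t)\le2K\text{ and }\tau\le\tau_1 .
\end{equation}
Put $\vartheta(K)=c_0\tau_1$, with $c_0$ from Lemma~\ref{Lem:Time}. If $Y(t_0)\le K$, that lemma shows that $Y\le2K$ on $I=[t_0,t_0+\vartheta(K)]$.

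\smallskip
\emph{Step 2: Boundedness of $\mu$.} Let $\tau\le\tau_1$. By \eqref{StarK} we have $A_\tau Y\le3K$ on $I$, so \eqref{Atau} gives $\int_I(A_\tau Y-Y)\ge-3K\tau$. Integrating \eqref{StarK} over $I$, we obtain
\begin{equation}\label{Gain}
\norm{e_\tau}_{L^2(I)}\le C_K\tau^{3/16}.
\end{equation}
Fix $t\in I$. Let $\mu^\tau=\mu^\tau(t)\in H^1(\Om)$ have the same mean as $\mu(t)$ and solve
\begin{equation}\label{MuTau}
\intO m(\phi(t))\nabla\mu^\tau\cdot\nabla\zeta=\intO A_\tau\big(m(\phi)\nabla\mu\big)(t)\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Om).
\end{equation}
The flux $m(\phi)\nabla\mu$ changes between the times $t$ and $t+s$ by at most $C_K(\norm{\nabla\xi(s)}_2+\norm{y(s)}_\infty)$ in $L^2(\Om)^d$. With $k$ as in the proof of Proposition~\ref{Prop:Rel}, we have $[k^2]_\tau\le C_K$. So \eqref{GN} and H\"older's inequality give $[\norm y_\infty]_\tau\le C_K\tau^{3/8}e_\tau(t)^{3/4}$. Consequently
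\begin{equation}\label{Close}
\norm{\mu^\tau-\mu(t)}_{H^1}\le C_K\big(e_\tau(t)+\tau\big).
\end{equation}
Averaging \eqref{WF:CH} shows that the right-hand side of \eqref{MuTau} equals $\intO(g_1+g_2)\zeta$, where
\[
g_1=-\tau^{-1}[y]_\tau,\qquad g_2=-A_\tau(\bv\cdot\nabla\phi)(t).
\]
By \eqref{Lambda} and Lemma~\ref{Lem:Grad}, at a.e.\ time
\[
\norm{\bv\cdot\nabla\phi}_{12/7}\le\sqrt\Lambda\,\big\|(1+\phi)^{-1/2}\nabla\phi\big\|_{12}\le CY^{1/4}.
\]
Together with \eqref{Coerc}, this yields
\[
\norm{g_1}_6\le C\tau^{-1/2}e_\tau(t),\qquad\norm{g_2}_{12/7}\le C_K .
\]
We apply \eqref{Moser} to $z=\mu^\tau-\mu^{\tau/2}$ with $r=\tau^{1/4}$. Using \eqref{Close}, we find
\[
\norm{\mu^\tau-\mu^{\tau/2}}_\infty\le C_K\Big(\tau^{-1/8}\big(e_\tau(t)+e_{\tau/2}(t)\big)+\tau^{1/16}\Big).
\]
By \eqref{Gain}, the right-hand side has norm at most $C_K\tau^{1/16}$ in $L^2(I)$. This is summable over $\tau=2^{-j}\tau_1$, $j\ge0$. Moreover, \eqref{Moser} with $r=1$ gives $\norm{\mu^{\tau_1}}_\infty\le C_K(1+e_{\tau_1}(t))$, and $\mu^\tau\to\mu$ in $L^2(I;H^1(\Om))$ by \eqref{Close} and \eqref{Gain}. Summing the telescoping series completes the proof of (i).

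\smallskip
\emph{Step 3: Proof of {\rm(ii)}.} Let $\mathcal T_0$ be the union of the intervals $(t_0,t_0+\vartheta(Y(t_0)))$ over all $t_0$ with $Y(t_0)<\infty$. It is open, and it has full measure by \eqref{Density}. On $\mathcal T_0$, the map $t\mapsto\phi(t)$ is locally bounded in $W^{2,6}(\Om)$ and continuous in $L^2(\Om)$, hence continuous in $C(\overline\Om)$. So $\mathcal T=\{t\in\mathcal T_0:\norm{\phi(t)}_\infty<1\}$ is open. It has full measure by (i) and Lemma~\ref{Lem:Ell}.

Now assume $\int_0^\infty(Y-1)<\infty$. For large $t$, the interval $[t-\vartheta(2),t]$ contains a point where $Y\le2$, so $Y(t)\le4$. For large times, $\phi$ is therefore bounded in $W^{2,6}(\Om)$ and Lipschitz continuous for $\norm\cdot_*$. It follows that it is uniformly continuous in $C(\overline\Om)$. Suppose that $\norm{\phi(t_n)}_\infty\to1$ with $t_n\to\infty$. By integrability of $Y-1$, there are $s_n$ with $s_n-t_n\to0$ and $Y(s_n)\to1$. By Lemma~\ref{Lem:Ell}, a subsequence of $\phi(s_n)$ converges uniformly to some $\phi_\infty\in\Dom$ with constant chemical potential. Hence $\norm{\phi_\infty}_\infty<1$, which contradicts $\norm{\phi(s_n)}_\infty\to1$.

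\smallskip
\emph{Step 4: Proof of {\rm(iii)}.} Now $\vartheta(K)=c/(K\ln(2K))$. We may assume $t_*\le1$. Let $t\ge t_*$ and suppose that $Y(t)>2K$. If $0<s<t_*$ and $Y(t-s)\le K$, then (i) forces $s>\vartheta(Y(t-s))$. This implies $Y(t-s)\ge c'/(s\ln(2/s))$. By \eqref{Lambda},
\[
\int_0^{t_*}\min\Big\{K,\frac{c'}{s\ln(2/s)}\Big\}\,ds\le\int_{t-t_*}^tY\le1+\Lambda .
\]
The left-hand side tends to infinity with $K$, so $Y(t)\le C(t_*)$. The asserted bounds follow from \eqref{Ell:W} and (i). If $Y(0)<\infty$, then (i) also covers an initial interval.

Finally, let $d=2$. We argue as is usual in two dimensions, compare \cite{MZ,GGG}. For $t\ge t_*$, the functions $\phi(t)$ have a common Lipschitz constant $L$, and $\norm{F'(\phi(t))}_p\le C\sqrt p$ by \eqref{Ell:p} and \eqref{BG}. Suppose that $1-|\phi(x_0,t)|\le\delta$ with $\delta>0$ small. Then $|F'(\phi(t))|\ge\frac\Theta2\ln\frac1{(1+L)\delta}$ on $B_\delta(x_0)\cap\Om$, a set of measure at least $c\delta^2$. The choice $p=\ln(1/\delta)$ gives
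\[
\ln\frac1{(1+L)\delta}\le C\sqrt{\ln(1/\delta)},
\]
which fails once $\delta$ is small enough.
\end{proof}

\section{Existence of weak solutions}\label{Sec:Ex}

Theorem~\ref{Thm:Ex} follows from Theorem~\ref{Thm:Lim}, applied to the solutions of \cite{ADG} with $\rho_-^n=\max\{\rho_-,\rho_+/n\}$ and $\nu_n=\nu+1/n$.

\begin{proof}[Proof of Theorem~\ref{Thm:Lim}]
We abbreviate $\rho_n(\phi_n)$, $\nu_n(\phi_n)$, $\rho(\phi)$, $\nu(\phi)$ by $\rho_n,\nu_n,\rho,\nu$, and we write $\J_n$ for the mass flux of the $n$th solution. Subsequences are not relabeled.

\smallskip
\emph{Step 1: Convergence of the phase-fields.} By \eqref{EI}, the functions $\sqrt{\rho_n}\bv_n$ and $\nabla\phi_n$ are bounded in $L^\infty(0,\infty;L^2)$, and $\sqrt{\nu_n}\D\bv_n$ and $\nabla\mu_n$ are bounded in $L^2(Q)$. Since $\rho_n\ge\frac{\rho_+}2(1+\phi_n)$, all triples are $\Lambda$-solutions with the same $\Lambda$. By \eqref{Ell:W}, \eqref{WF:CH} and the Aubin--Lions--Simon lemma \cite[Corollary~4]{Sim}, for every $T$,
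\[
\phi_n\to\phi\ \text{ in }C([0,T];L^2(\Om))\cap L^2(0,T;C^1(\overline\Om)),\qquad\mu_n\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1(\Om)).
\]
We may assume that $\phi_n(t)\to\phi(t)$ in $C^1(\overline\Om)$ for a.e.\ $t$. The sequences $\nabla^2\phi_n$ and $F'(\phi_n)$ are bounded in $L^2(Q_T)$. So Fatou's lemma gives $|\phi|<1$ a.e., and $F'(\phi_n)\rightharpoonup F'(\phi)$. Thus $\phi(t)\in\Dom$ and $\mu(t)=\mu_{\phi(t)}$ for a.e.\ $t$.

In cases (b) and (c), Theorem~\ref{Thm:Reg}(iii) bounds $\phi_n$ in $L^\infty(0,\infty;W^{2,6}(\Om))$. Then $\phi$ is continuous and $\phi_n\to\phi$ uniformly on $\overline{Q_T}$. In case (b) we also have $|\phi_n|\le1-\delta$ with $\delta>0$ independent of $n$.

\smallskip
\emph{Step 2: Separation of the limit.} Let $Y_n$ be the function $Y$ of the $n$th solution. By Fatou's lemma, $\liminf_nY_n(t_0)<\infty$ for a.e.\ $t_0$. For such $t_0$, Theorem~\ref{Thm:Reg}(i) gives $\vartheta>0$ and $C$ with $\int_{t_0}^{t_0+\vartheta}\norm{\mu_n}_\infty^2\le C$ for infinitely many $n$. This bound defines a closed convex subset of $L^2(\Om\times(t_0,t_0+\vartheta))$, so it also holds for $\mu$. By \eqref{Density} and Lemma~\ref{Lem:Ell},
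\[
\norm{\phi(t)}_\infty<1\qquad\text{for a.e. }t>0 .
\]

\emph{Step 3: The limit velocity.} By Step 2 and Egorov's theorem, there are bounded measurable sets $G_1\subset G_2\subset\cdots$, covering $(0,\infty)$ up to a null set, such that $\phi_n\to\phi$ uniformly on $\Om\times G_l$ and $\sup_{\Om\times G_l}|\phi|<1$. For fixed $l$ and large $n$, both $\rho_n$ and $\nu_n$ are then bounded from below on $\Om\times G_l$ by a positive constant. Korn's inequality and a diagonal argument give $\bv$ such that
\begin{equation}\label{vG}
\bv_n\rightharpoonup\bv\quad\text{in }L^2(G_l;\mathbf H^1_{0,\sigma})\quad\text{for every }l .
\end{equation}
Identifying weak limits on each $G_l$, we obtain
\begin{equation}\label{Weak}
\sqrt{\rho_n}\,\bv_n\overset*\rightharpoonup\sqrt\rho\,\bv\ \text{ in }L^\infty(0,\infty;L^2),\qquad\sqrt{\nu_n}\,\D\bv_n\rightharpoonup\sqrt\nu\,\D\bv\ \text{ in }L^2(Q).
\end{equation}

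\emph{Step 4: Strong convergence of the velocities.} We localize in time the argument of \cite[Section~5]{ADG}. Let $U=(0,\infty)$ in cases (a) and (b), and let $U=\{t>0:\norm{\phi(t)}_\infty<1\}$ in case (c). This set is open and has full measure. Let $I\subset U$ be a compact interval. For large $n$, either $\rho_n$ or $\nu_n$ is uniformly positive on $\Om\times I$. So $\bv_n$ is bounded in $L^2(\Om\times I)$, and $\bv_n\otimes\J_n$ is bounded in $L^1(\Om\times I)$.

Let $\mathbf V$ be the closure in $H^3$ of the solenoidal fields of $C_c^\infty(\Om)^d$. Then $\mathbb P(\rho_n\bv_n)$ is bounded in $L^\infty(I;\mathbf L^2_\sigma)$, and by \eqref{WF:NS} its time derivative is bounded in $L^1(I;\mathbf V')$. By \cite[Corollary~4]{Sim} and \eqref{Weak}, it converges to $\mathbb P(\rho\bv)$ in $L^2(I;(\mathbf H^1_{0,\sigma})')$. With \eqref{vG} we get
\[
\int_{I\cap G_l}\intO\rho_n|\bv_n|^2=\int_{I\cap G_l}\langle\mathbb P(\rho_n\bv_n),\bv_n\rangle\longrightarrow\int_{I\cap G_l}\intO\rho|\bv|^2 .
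\]
Hence $\sqrt{\rho_n}\bv_n$ converges strongly in $L^2(\Om\times(I\cap G_l))$. Finitely many sets $I\cap G_l$ cover $(0,T)$ up to a set of arbitrarily small measure, and the kinetic energies are uniformly bounded. Therefore
\begin{equation}\label{Strong}
\sqrt{\rho_n}\,\bv_n\to\sqrt\rho\,\bv\quad\text{in }L^2(Q_T)^d .
\end{equation}

\emph{Step 5: Strong convergence of the fluxes.} The functions $(1+\phi_n)/\sqrt{\rho_n}$ are uniformly bounded and converge a.e., because $\phi>-1$ a.e. So \eqref{Strong} gives $(1+\phi_n)\bv_n\to(1+\phi)\bv$ in $L^2(Q_T)^d$. We can thus pass to the limit in \eqref{WF:CH} and \eqref{Lambda}, and $(\bv,\phi,\mu)$ is a $\Lambda$-solution with $\phi(0)=\phi_0$. We apply \eqref{Chain} to the approximations and to the limit. For a.e.\ $T$ this gives
\begin{align*}
\int_{Q_T}m(\phi_n)|\nabla\mu_n|^2&=E(\phi_0)-E(\phi_n(T))+\int_{Q_T}(1+\phi_n)\bv_n\cdot\nabla\mu_n\\
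&\longrightarrow E(\phi_0)-E(\phi(T))+\int_{Q_T}(1+\phi)\bv\cdot\nabla\mu=\int_{Q_T}m(\phi)|\nabla\mu|^2 .
\end{align*}
The weak convergence of $\sqrt{m(\phi_n)}\nabla\mu_n$ is therefore strong. It follows that $\nabla\mu_n\to\nabla\mu$ and $\J_n\to\J$ in $L^2(Q_T)^d$.

\smallskip
\emph{Step 6: Conclusion.} Let $\bw$ be a test function and $S=\operatorname{supp}\nabla\bw$. In case (c), assume $S\cap Z=\emptyset$. Then $\bv_n$ is bounded in $L^2(S)$. In cases (a) and (b) it is even bounded in $L^2(Q_T)$, and in case (c) the densities $\rho_n$ are uniformly positive on the compact set $S$ for large $n$. By \eqref{vG}, $\bv_n\rightharpoonup\bv$ in these spaces. With Step 5, we can pass to the limit in $\int_Q(\bv_n\otimes\J_n):\nabla\bw$. The other terms of \eqref{WF:NS} converge by Step 1, \eqref{Weak} and \eqref{Strong}.

By Step 1 and \eqref{Strong}, the total energies converge along a subsequence at a.e.\ time, and they converge at time $0$. The dissipation is weakly lower semicontinuous, so \eqref{EI} holds. In case (b), the separation is inherited from Step 1. In case (c), the projection of $Z$ to the time axis is closed by continuity of $\phi$. It is bounded and null by Theorem~\ref{Thm:Reg}(ii).
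\end{proof}

\section*{Appendix}
\renewcommand\thesection{A}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The first lemma contains Neumann versions of inequalities of Lions and Villani \cite{LV} and of Glaeser \cite{Gla}.

\begin{lemma}\label{Lem:Grad}
Let $\phi\in\Dom$ and $k\ge1+\norm\phi_{W^{2,6}}$. Then
\[
\Big\|\frac{|\nabla\phi|^2}{1\pm\phi}\Big\|_6\le Ck,\qquad|\nabla\phi|^3\le Ck^2(1-|\phi|)\quad\text{in }\overline\Om .
\]
\end{lemma}

\begin{proof}
Let $u=1\pm\phi$ and $M=\intO(u+\sigma)^{-6}|\nabla u|^{12}$ for $\sigma>0$. Since $\partial_{\mathbf n}u=0$,
\[
M=\frac15\intO(u+\sigma)^{-5}\Div\big(|\nabla u|^{10}\nabla u\big)\le CM^{5/6}\norm{\nabla^2u}_6 .
\]
Letting $\sigma\to0$ proves the first estimate.

The function $u$ has an extension to $\R^d$ with $C^{1,1/2}$-norm at most $Ck$. Let $x\in\overline\Om$ with $p=|\nabla u(x)|>0$, and put $\ell=\eps p^2/k^2$. If $\eps$ is small in terms of $\Om$, then $\ell\le1$, and we have $|\nabla u|\ge p/2$ and $u\le u(x)+2p\ell$ on $B_\ell(x)\cap\Om$. This set has measure at least $c\ell^3$. The first estimate gives
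\[
\frac{p^2\ell^{1/2}}{u(x)+2p\ell}\le Ck,\qquad\text{that is,}\qquad u(x)\ge\big(c\sqrt\eps-2\eps\big)\frac{p^3}{k^2},
\]
with $c$ independent of $\eps$. Fixing $\eps$ small proves the second estimate.
\end{proof}

The second lemma replaces Gronwall's inequality.

\begin{lemma}\label{Lem:Time}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let $Y:[0,\infty)\to[0,\infty]$ be lower semicontinuous and let $K,\tau_1>0$. Assume that
\[
A_\tau Y(t)\le Y(t)+K(\tau/\tau_1)^{3/8}\qquad\text{whenever }Y(t)\le2K\text{ and }0<\tau\le\tau_1 .
\]
If $Y(t_0)\le K$, then $Y\le2K$ on $[t_0,t_0+c_0\tau_1]$.
\end{lemma}

\begin{proof}
By scaling we may assume $K=\tau_1=1$. Since $27/64>3/8$, we can choose $c_0\le1$ such that
\begin{equation}\label{c0}
2\exp(-h^{-1/8})+h^{27/64}<\tfrac1{16}h^{3/8}\qquad\text{for }0<h\le c_0 .
\end{equation}
Fix $t_1\in(t_0,t_0+c_0]$. The lower semicontinuous function $Y(\cdot)+(t_1-\cdot)^{1/4}$ attains its minimum over $[t_0,t_1]$ at some $t$. Comparison with $t_0$ gives $Y(t)\le2$, so it suffices to show that $t=t_1$.

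Suppose that $h=t_1-t>0$. By minimality,
\[
Y(t+s)\ge Y(t)+h^{1/4}-(h-s)^{1/4}\ge Y(t)+\tfrac14h^{-3/4}s\qquad\text{for }0<s<h .
\]
Take $\tau=h^{9/8}\le h$. Using $Y\ge0$ and $\int_0^1xe^{-x}\,dx>\frac14$, we find
\[
A_\tau Y(t)\ge(1-e^{-h/\tau})Y(t)+\tfrac1{16}h^{-3/4}\tau\ge Y(t)-2\exp(-h^{-1/8})+\tfrac1{16}h^{3/8}.
\]
The hypothesis gives $A_\tau Y(t)\le Y(t)+h^{27/64}$. This contradicts \eqref{c0}.
\end{proof}

\end{document}
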